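# A short proof of the complexity classification for regret minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hunter, Pérez and Raskin classified the complexity of regret minimization for six payoff functions against arbitrary, positional and word strategies. We give a short proof of the whole classification. Undecidability for mean payoff follows directly from two-counter machines, through an automaton with three rules. One reduction gives all the lower bounds against positional strategies, and it improves two of them from coNP-hardness to PSPACE-hardness.

## 1. The theorem and what is new

An *arena* is a finite directed graph with rational edge weights, an initial vertex $v_0$ and no dead ends. Each vertex belongs to Eve or to Adam, and its owner chooses the next edge. A strategy may depend on the whole history. It is *positional* if it depends only on the current vertex.

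The value $\operatorname{Val}(\pi)$ of an infinite play is given by one of six functions of its weight sequence: Inf, Sup, LimInf, LimSup, or the lower or upper limit of the running averages. We write MP for either of the last two. For a given class of strategies $\tau$ of Adam, put

$$
\operatorname{best}(\tau)=\sup_{\sigma}\operatorname{Val}(\sigma,\tau),\qquad
\operatorname{reg}(\sigma)=\sup_\tau\bigl(\operatorname{best}(\tau)-\operatorname{Val}(\sigma,\tau)\bigr),\qquad
\operatorname{Reg}=\inf_\sigma\operatorname{reg}(\sigma),
$$

where $\sigma$ ranges over Eve's strategies.

As in [1], the game against *word strategies* is played on a nondeterministic weighted automaton in which every state has a transition on every letter. Adam's strategy is an infinite word. Eve reads it letter by letter and chooses a transition after each letter. Thus $\operatorname{best}(\tau)$ is the supremum of the values of all runs on $\tau$.

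**Theorem.** For $\lhd\in\{<,\le\}$, deciding whether $\operatorname{Reg}\lhd r$, given a game and a rational $r$, has the following complexity.

| Payoff | Arbitrary strategies | Positional strategies | Word strategies |
|---|---|---|---|
| Sup | P-complete | in PSPACE, coNP-hard | EXPTIME-complete |
| Inf, LimSup | P-complete | **PSPACE-complete** | EXPTIME-complete |
| LimInf | P-complete | PSPACE-complete | EXPTIME-complete |
| MP | polynomial-time equivalent to mean-payoff games | PSPACE-complete | undecidable |

P-hardness is under logspace reductions. The lower bounds in the last two columns hold for every fixed $r>0$. Undecidability persists if Eve is restricted to finite memory.

### Previous results

The table is the main result of Hunter, Pérez and Raskin [1, Theorems 1–3], except for the bold entry. There they prove coNP-hardness and membership in PSPACE. The survey [2] records the same bounds. Later work treats zero regret against words [3] and sum automata on finite words [4]. I know of no other proof of the classification and no earlier proof of the bold entry.

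### What is simpler

* **Undecidability.** The proof in [1] has two reductions, each with a normalization lemma. It also imports the undecidability of mean-payoff games with partial observation [5, 6]. We reduce directly from counter machines. Recursive inseparability lets us analyse only finite computations. The resulting gap covers both mean payoffs, both inequalities and finite memory at once.
* **EXPTIME-hardness.** The lemma used for undecidability is applied to an automaton that watches one tape cell. This replaces countdown games and the binary counter and adder gadgets.
* **Positional lower bounds.** One reduction replaces the separate reductions from quantified Boolean formulas and from disjoint paths. It also yields the bold entry.
* **Upper bounds.** One recurrence over one-player problems replaces an exponential arena, the transfer of strategies to and from it, and cycle-forming games. One Büchi automaton replaces separate parity and Streett constructions.

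The gap for Sup against positional strategies is not closed here.

## 2. Tools

We use only the following classical facts.

**(F1) Paths.** In a finite weighted graph, the best value of an infinite path from a given vertex is attained, if such a path exists. It is a weight or the mean of a reachable simple cycle. It can be computed in polynomial time, by graph search or Karp's algorithm [7].

**(F2) Ordinary games.** Let $\operatorname{val}(G)=\sup_\sigma\inf_\tau\operatorname{Val}(\sigma,\tau)$. For LimInf and LimSup this is computable in polynomial time, by solving one co-Büchi or Büchi game per weight [8]. For MP, the strict and non-strict threshold problems for $\operatorname{val}(G)$ are polynomial-time equivalent forms of the mean-payoff game problem [9].

**(F3) Determinization.** A $k$-state nondeterministic Büchi automaton can be converted, in exponential time, into a deterministic parity automaton with $2^{O(k\log k)}$ states and $O(k)$ priorities [10]. Parity games of size $N$ with $d$ priorities can be solved in time $N^{O(d)}$ [8].

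**(F4) Complete problems.** Monotone circuit value is P-complete under logspace reductions. CNF unsatisfiability is coNP-complete, and truth of quantified CNF formulas is PSPACE-complete. Alternating polynomial space equals EXPTIME. See [11].

**(F5) Inseparability.** No always-terminating algorithm answers "yes" on every two-counter machine that halts and accepts, and "no" on every one that halts and rejects. This is the usual recursive inseparability for Turing machines [11], combined with Minsky's simulation [12]. We may assume that both counters are zero at the start and on halting.

Throughout, $\bot_k$ denotes a sink with a loop of weight $k$. In an automaton it loops on every letter.

For Inf and Sup, let $G^+$ be the arena $G$ augmented with the least, respectively greatest, weight seen so far. Give each edge the updated record as its weight, and use the payoff LimInf. For the other payoffs let $G^+=G$. In all cases $G^+$ has polynomial size, and its plays correspond bijectively to those of $G$, with equal values. In $G^+$, deleting a finite prefix of a play does not change its value.

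## 3. Word strategies

### 3.1 Upper bound

Consider Inf, Sup, LimInf or LimSup. Call a run $\rho$ *bad* if some run $\rho'$ on the same word violates $\operatorname{Val}(\rho')-\operatorname{Val}(\rho)\lhd r$. Every run's value is one of finitely many weights. So $\operatorname{Reg}\lhd r$ holds exactly when Eve has a strategy that produces no bad run.

A Büchi automaton of polynomial size recognizes the bad runs. It guesses weights $x,y$ violating $x-y\lhd r$. While reading $\rho$, it guesses $\rho'$ and checks that $\operatorname{Val}(\rho')\ge x$ and $\operatorname{Val}(\rho)\le y$. Each check says that the transitions lie in a given set always, at least once, from some point on, or infinitely often. Each therefore needs only two states.

Determinize and complement this automaton, and run it alongside the game, as in [13]. The result is a parity game of exponential size with polynomially many priorities. By (F3) it can be solved in exponential time. Letting Adam choose letters adaptively changes nothing, since against a fixed strategy of Eve each play is determined by its word. ∎

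### 3.2 Eve can dictate the word

A *monitor* $\mathcal A$ is a weighted automaton over an alphabet $X\times\{0,1\}$, with weights in $[0,4]$ and possibly several initial states. In each round of its *dictation game*, Eve names some $x\in X$ and Adam then adds a bit. Eve pays the supremum $\mathcal A(\alpha)$ of the values of all runs on the resulting word $\alpha$. Let $D(\mathcal A)$ be the infimum, over her strategies, of her worst-case payment.

The following lemma isolates a device from [1].

**Lemma 1.** For every payoff except Inf, one can construct in polynomial time an automaton $\Gamma$ with

$$D(\mathcal A)\le \operatorname{Reg}(\Gamma)\le\max\{2,D(\mathcal A)\}.$$

A finite-memory dictation strategy paying at most $d$ gives a finite-memory strategy with regret at most $\max\{2,d\}$.

*Proof.* Add to $\mathcal A$ the states $s,p,q$, the sinks $\bot_0,\bot_2,\bot_4$, and a state $\langle x\rangle$ for each $x\in X$. The initial state is $s$. Add the following transitions, all of weight $0$.

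* On any letter, $s$ goes to $p$ or $q$.
* On a letter with bit $1$, $p$ goes to $\bot_4$ and $q$ goes to $\bot_0$.
* On a letter with bit $0$, $p$ goes to any $\langle x\rangle$ and $q$ goes to any initial state of $\mathcal A$.
* On $(x,0)$ or $(x,1)$, the state $\langle x\rangle$ goes to any $\langle x'\rangle$. We then say that Adam *obeys*. On other letters it goes to $\bot_2$.

If Eve moves to $q$, a next letter with bit $1$ gives her regret $4$, the largest possible. So consider strategies that move to $p$. If the second letter has bit $1$, or if Adam ever disobeys, she gets at least $2$ and regrets at most $2$.

On every other word, the players are playing the dictation game from the third letter on, producing some $\alpha$. Eve's run has value $0$. The runs through $q$ have supremum $\mathcal A(\alpha)$, and those through $p$ have value at most $2$. Her regret on this word thus lies between $\mathcal A(\alpha)$ and $\max\{2,\mathcal A(\alpha)\}$. All the claims follow. ∎

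Our reductions use the threshold $3$. Multiplying all weights by $r/3$ gives any other $r>0$.

### 3.3 Undecidability for mean payoff

Let $M$ be a deterministic machine with counters $n_1,n_2$. Its *sign vector* $z$ has $z_i=-1$ if $n_i=0$, and $z_i=+1$ if $n_i>0$. In a non-halting control state $t$, the instruction $\delta(t,z)=(t',d)$ gives the next state and the counter update $d\in\{-1,0,1\}^2$.

Eve will announce sign vectors, so $X=\{-1,+1\}^2$. Adam challenges an announcement with bit $1$. The key observation is that, for an announced sign $z_i$,

$$
z_i\left(\tfrac12-n_i\right)\ \text{ is }\
\begin{cases}
\le-\tfrac12&\text{if } z_i \text{ is correct},\\[2pt]
\ge+\tfrac12&\text{if } z_i \text{ is incorrect}.
\end{cases}
\tag{1}
$$

As in [5, 14], a run will accumulate a counter, or its negative, in its weights.

The monitor has the sink $\bot_0$ and states $(t,i,\varepsilon)$, where $i\in\{1,2\}$ and $\varepsilon=\pm1$. The four states in which $t$ is the initial state of $M$ are initial. To *restart* is to move to any of these four. On the letter $(z,b)$, the state $(t,i,\varepsilon)$ follows the first applicable rule.

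1. If $t$ is halting, restart. The score is $-\frac12$ if $t$ accepts and $+\frac12$ if it rejects.
2. If $b=0$ and $\delta(t,z)=(t',d)$, go to $(t',i,\varepsilon)$ with score $-\varepsilon d_i$.
3. If $b=1$, restart with score $\varepsilon/2$ provided that $z_i=\varepsilon$. Otherwise go to $\bot_0$.

A transition's weight is $3$ plus its score. Transitions into $\bot_0$ have weight $0$.

All runs that avoid $\bot_0$ restart at the same times, which cut the word into *blocks*. Suppose that $M$ halts and that its computation has $N$ configurations. Suppose also that every unchallenged announcement in a non-halting state is correct. Then each block simulates a prefix of the computation and has length at most $N$. Its total score is as follows.

* If it ends by rule 1, the counter updates sum to zero. The total is $-\frac12$ if $M$ accepts and $+\frac12$ if $M$ rejects.
* If it ends by rule 3, the total is $z_i(\frac12-n_i)$. Here $z$ is the challenged announcement and $n_i$ is the current value of the chosen counter.

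**If $M$ accepts,** Eve always announces the correct signs. This needs only finite memory. By (1), in every run avoiding $\bot_0$, every block scores at most $-\frac12$. The first $k$ scores therefore sum to at most $N-\frac12\lfloor k/N\rfloor$. Runs entering $\bot_0$ have value $0$. So $D(\mathcal A)\le3-\frac1{2N}$, for either mean payoff.

**If $M$ rejects,** Adam challenges exactly the incorrect announcements. Each block ends in rejection or with some incorrect sign $z_i$. Consider a run that chooses $(i,\varepsilon)=(i,z_i)$ at the start of each block of the latter kind. It avoids $\bot_0$, and by (1) it scores at least $\frac12$ in every block. Its first $k$ scores sum to at least $\frac12\lfloor k/N\rfloor-N$. So $D(\mathcal A)\ge3+\frac1{2N}$, for either mean payoff.

The automaton $\Gamma$ of Lemma 1 is computable from $M$, whether or not $M$ halts. If $M$ accepts, some finite-memory strategy has regret below $3$. If $M$ rejects, then $\operatorname{Reg}(\Gamma)>3$. An algorithm for $\operatorname{Reg}<3$ or for $\operatorname{Reg}\le3$, with or without the finite-memory restriction, would contradict (F5). ∎

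### 3.4 EXPTIME-hardness

Fix an alternating polynomial-space machine $M$ for an EXPTIME-complete language, and take an input. We may assume that all branches halt and that each non-halting configuration has two successors, numbered $0$ and $1$.

Eve will announce pairs $(a,e)$, where $a$ is the symbol she claims is under the head and $e$ is a bit. Following an idea of Reif [15], the monitor initially guesses one tape cell. It stores that cell's position and content, the control state and the head position. This takes polynomially many states. On the letter $((a,e),b)$ it follows the first applicable rule.

1. If the control state is accepting, go to $\bot_0$. If it is rejecting, go to $\bot_4$.
2. If the head is on the watched cell and its content is not $a$, go to $\bot_4$.
3. Update the stored data as if $M$ had read $a$. Take successor $e$ in an existential state and successor $b$ in a universal state. If the head would leave the allotted tape, go to $\bot_0$.

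All these transitions have weight $0$.

If $M$ accepts, Eve announces the true symbols and winning existential choices. Then no run reaches $\bot_4$. If $M$ rejects, Adam makes winning universal choices for as long as Eve is truthful. Either a rejecting state is reached, or her first lie is caught by the run watching the scanned cell. In both cases some run reaches $\bot_4$.

For Sup, LimInf and LimSup, Lemma 1 now gives $\operatorname{Reg}(\Gamma)\le2$ if $M$ accepts, and $\operatorname{Reg}(\Gamma)=4$ if it rejects.

For Inf, change every weight of this $\Gamma$ to $4$, except on the sink loops. As in [1], add a letter $\#$ that sends every non-sink state to $\bot_0$. A run now has value $k$ if it reaches $\bot_k$, and value $4$ if it reaches no sink.

* If $M$ accepts, Eve plays as before. She gets at least $2$ unless $\#$ sends her to $\bot_0$. In that case no run has reached $\bot_4$, and none can afterwards. Her regret is at most $2$.
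* If $M$ rejects, Adam plays as before until some run is in $\bot_4$. Eve's run is then in neither $\bot_2$ nor $\bot_4$. He plays $\#$, and her regret is $4$. ∎

## 4. Positional strategies

### 4.1 Upper bound

Let $\kappa$ be a partial positional strategy of Adam in $G$, recording the choices he has revealed. For a vertex $v$ of $G^+$, define

$$
R(v,\kappa)=\inf_\sigma\max_{\tau\supseteq\kappa}\bigl(\operatorname{best}(\tau)-\operatorname{Val}^v(\sigma,\tau)\bigr).
$$

Here $\tau$ ranges over positional strategies of $G$, which act on $G^+$ through the underlying vertices. The value $\operatorname{Val}^v$ refers to the play from $v$, whereas $\operatorname{best}(\tau)$ is always measured from the initial vertex. Thus $\operatorname{Reg}$ is the value of $R$ at the initial vertex with $\kappa=\emptyset$.

Call a vertex of Adam *fresh* if $\kappa$ does not prescribe its move. Until a fresh vertex is met, Eve alone determines the play. It is a path in the graph $H$ obtained from $G^+$ by deleting all edges of Adam not prescribed by $\kappa$. Let $h$ be the best value of an infinite path from $v$ in $H$, or $-\infty$ if there is none. Then

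$$
R(v,\kappa)=\min\Bigl\{\ \max_{\tau\supseteq\kappa}\operatorname{best}(\tau)-h,\quad
\min_{u}\ \max_{u\to u'}R\bigl(u',\kappa\cup\{u\to u'\}\bigr)\Bigr\},
\tag{2}
$$

where $u$ ranges over the fresh vertices reachable from $v$ in $H$, and $\min\emptyset=+\infty$.

Indeed, if Eve's path meets no fresh vertex, it is the same for all $\tau\supseteq\kappa$. This gives the first term. Otherwise it reaches a first fresh vertex $u$. She sees Adam's choice there and can continue independently for each choice. The prefix already played does not affect the value. This gives the second term.

Evaluate (2) depth first. Each call extends $\kappa$, so the depth is at most the number of vertices of $G$. The first term is computable in polynomial space, by enumerating $\tau$ and using (F1). Every returned value is a difference of two weights or simple-cycle means, so it has polynomial length. Hence $\operatorname{Reg}$ is computable in polynomial space. ∎

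### 4.2 Lower bounds

Let $\Phi=Q_1x_1\cdots Q_nx_n\,(C_1\wedge\dots\wedge C_m)$ be a quantified CNF formula. We construct an arena with $\operatorname{Reg}=4$ if $\Phi$ is true, and $\operatorname{Reg}\le2$ if $\Phi$ is false. For Sup we require all quantifiers to be existential. By (F4), this proves all the lower bounds.

We may assume the following, which is needed only for the new LimSup bound.

> $(*)$ If $x$ is quantified before a universal variable $y$, then all clauses containing $y$ precede all clauses containing $x$.

To arrange this, process the universal variables $y$ from outermost to innermost. Insert $\exists y'$ directly after $\forall y$, and replace $y$ by $y'$ in the clauses. Then put $(y\vee\neg y')$ and $(\neg y\vee y')$ at the front of the clause list.

**The arena.** Paths for variables cross paths for clauses, as in the classical two-commodity flow reduction [16]. Adam owns vertices $p,q$, the existential variables, and an *occurrence* $[j,\ell]$ for each literal $\ell$ of each clause $C_j$. Eve owns the initial vertex $s$, the universal variables, and *checkpoints* $c_1,\dots,c_{m+1}$. There are sinks $\bot_0,\bot_2,\bot_4$, and we put $x_{n+1}=\bot_0$. The edges are:

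* **Start:** $s\to p,q$; $\ p\to x_1,\bot_4$; $\ q\to c_1,\bot_0$.
* **Spine:** for each $\ell\in\{x_i,\neg x_i\}$, a path from $x_i$ to $x_{i+1}$ through all occurrences $[j,\ell]$, in decreasing order of $j$. Taking this path means making $\ell$ *false*.
* **Ring:** $c_j\to[j,\ell]\to c_{j+1}$ for each occurrence, and the *closing edge* $c_{m+1}\to c_1$.
* **Escape:** $c_j\to\bot_2$ for each checkpoint.

With $V$ the vertex set, the weights outside the sink loops are:

| Payoff | Spine edges | Closing edge | Other edges |
|---|---|---|---|
| Inf, LimInf | $2$ | $4$ | $4$ |
| MP | $-4\lvert V\rvert$ | $4$ | $4$ |
| Sup, LimSup | $0$ | $4$ | $0$ |

No play has value above $4$. An assignment $\alpha$ determines a play $\pi_\alpha$ that goes through $p$ and along the spine to $\bot_0$. This play has value $0$ and repeats no vertex before the sink. The occurrences it visits are exactly those of false literals.

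**Lemma 2.** If $\alpha$ satisfies all clauses, some positional $\tau$ consistent with $\pi_\alpha$ has $\operatorname{best}(\tau)=4$. Otherwise every such $\tau$ has $\operatorname{best}(\tau)\le2$.

*Proof.* In the first case every clause has an unvisited occurrence. Let $\tau$ take the ring edge at these occurrences, and let $\tau(q)=c_1$. Going through $q$ and around the ring forever has value $4$.

Now suppose that $\alpha$ falsifies $C_j$, and delete the edges of Adam that $\tau$ does not choose. The sink $\bot_4$ becomes unreachable. Every occurrence $[j,\ell]$ lies on $\pi_\alpha$, so its ring edge is deleted and the ring is cut. Thus every reachable cycle, other than the loops at $\bot_0$ and $\bot_2$, contains a spine edge. This proves the claim for Inf, LimInf and MP.

For the other two payoffs, let $x_i$ be the outermost variable occurring in $C_1,\dots,C_j$. Let $Z$ consist of $\bot_2$, all $c_k$ and $[k,\ell]$ with $k\le j$, and the vertices of $\pi_\alpha$ from $x_{i+1}$ on. No remaining edge leaves $Z$:

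* Ring and escape edges from $c_k$ or $[k,\ell]$, with $k\le j$, stay in $Z$ because the ring is cut at $C_j$.
* A spine edge from such a $[k,\ell]$ leads to an occurrence in an earlier clause, or to some $x_{i'}$ with $i'>i$.
* The chosen suffix of $\pi_\alpha$ can be left only at a universal variable. An edge from there leads to the next variable vertex or, by $(*)$, to an occurrence in a clause before $C_j$.

Since $c_1\in Z$ and $c_{m+1}\notin Z$, no play uses the closing edge twice. This proves the claim for LimSup. If there are no universal variables, every play other than $\pi_\alpha$ goes through $q$ directly into $Z$, and so never uses the closing edge. This proves it for Sup. ∎

**If $\Phi$ is false,** Eve moves to $p$ and follows a winning strategy of the universal player along the spine. If Adam takes a ring edge, she escapes to $\bot_2$. Either she gets at least $2$, or the play is $\pi_\alpha$ for a falsifying assignment and Lemma 2 applies. In both cases her regret is at most $2$.

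**If $\Phi$ is true,** fix any strategy of Eve. If it moves to $q$, then $\tau(q)=\bot_0$ and $\tau(p)=\bot_4$ give regret $4$. Otherwise let Adam move to $x_1$ and follow a winning strategy of the existential player along the spine. The outcome is $\pi_\alpha$ for a satisfying assignment. Lemma 2 supplies a positional $\tau$ with the same outcome and $\operatorname{best}(\tau)=4$. Again her regret is $4$. ∎

## 5. Arbitrary strategies

### 5.1 Upper bound

We use the "best alternatives" of Filiot, Le Gall and Raskin [17]. Work in $G^+$, and let $c(v)$ be the best value of a path from $v$. For a play $\pi$, let $b(\pi)$ be the maximum of $c(v)$ over all successors $v$ that Eve declines at some step of $\pi$. If she declines none, let $b(\pi)$ be the least weight.

Two distinct plays are consistent with a common strategy of Adam exactly when they first differ at a move of Eve. So the largest $\operatorname{best}(\tau)$, over all $\tau$ consistent with $\pi$, is $\max\{\operatorname{Val}(\pi),b(\pi)\}$. Therefore

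$$
\operatorname{reg}(\sigma)=\sup_{\pi\text{ consistent with }\sigma}\max\{0,\ b(\pi)-\operatorname{Val}(\pi)\}.
$$

Form $\widehat G$ by recording the running value of $b$ in the vertices and subtracting it from the weights. By (F1) this takes polynomial time. The record is eventually constant, so $\pi$ has value $\operatorname{Val}(\pi)-b(\pi)$ in $\widehat G$. Hence

$$\operatorname{Reg}(G)=\max\{0,-\operatorname{val}(\widehat G)\},$$

and (F2) gives the upper bounds. ∎

*Remark.* In the arXiv version of [1], Eve instead commits to a bound $b$ before the play starts. That does not suffice. Let Adam choose between $\bot_0$ and a vertex where Eve chooses between two copies of $\bot_1$. The regret is $0$, but that construction gives $1$.

### 5.2 Lower bound

We use the gadget of [1]. Given an arena $G$, map its weights into $[2,4]$ by an increasing affine map. Add a new initial vertex $s$ of Eve, a vertex $p$ of Adam, and edges $s\to v_0,p$ and $p\to\bot_0,\bot_4$. These four edges have weight $4$ for Inf and $0$ otherwise.

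Moving to $p$ has regret at least $2$. Moving to $v_0$ and following $\sigma$ has regret exactly $4-\inf_\tau\operatorname{Val}(\sigma,\tau)$, since Adam may choose $\bot_4$ at $p$. This is at most $2$. Thus

$$\operatorname{Reg}=4-\operatorname{val}(G),$$

which gives the reduction from mean-payoff games.

For P-hardness, let $G$ be a monotone circuit, played from the output towards the inputs. Eve owns the OR gates and Adam the AND gates. True inputs are copies of $\bot_4$, and false inputs are copies of $\bot_2$. Wires have weight $4$ for Inf and $2$ otherwise. The construction above takes logarithmic space. It gives regret $0$ if the circuit is true and $2$ otherwise, so the threshold $1$ works for both inequalities. This completes the proof of the Theorem. ∎
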